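\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\uu}{\underline{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[The least size of a moving protection zone]
{Spreading in a reaction-diffusion model with strong Allee effect and free boundary: the least size of a moving protection zone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a species in $\R^N$ that suffers a strong Allee effect outside a protection zone and whose range has a Stefan free boundary. The zone may have any shape and may move. In the plane, a single disc of fixed radius moving at bounded speed forces spreading even when the bistable reaction is balanced, in which case no fixed zone of finite area does. When the reaction has a small imbalance $\delta>0$, a fixed zone needs a volume of order at least $\delta^{-(N-1)}$. We prove that the least volume of a moving zone is of order $1$ for $N=2$, at most of order $|\log\delta|^6$ for $N=3$, and exactly of order $\delta^{-(N-3)}$ for $N\ge4$. The same results hold without the free boundary.
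\end{abstract}

\maketitle

\section{Introduction}

A population with a strong Allee effect declines wherever it is sparse. A reserve can keep it alive, but the usual aim of conservation is recovery outside the reserve, and only a limited area can be protected at any one time. This raises the question of how small a protection zone can be and still make the species spread. Reaction-diffusion models with protection zones have been studied, for instance, in \cite{BFS,DPS,DS,JPW,Sun,SL}.

Du, Peng and Sun \cite{DPS} proposed a model on the line with a monostable reaction $f$ inside the zone and a bistable reaction $g$ outside. Sun and Lei \cite{SL} added the free boundary of Du and Lin \cite{DuLin} (see also \cite{DuLou}), and studied
\begin{equation}\label{sl}
\left\{
\begin{array}{ll}
u_t=u_{xx}+f(u), & t>0,\ 0<x<L,\\
u_t=u_{xx}+g(u), & t>0,\ L<x<h(t),\\
u_x(t,0)=u(t,h(t))=0,\quad h'(t)=-\mu u_x(t,h(t)), & t>0,
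\end{array}
\right.
\end{equation}
with $u$ and $u_x$ continuous at $x=L$ and $\int_0^1g>0$. They showed that the species survives if $L>L_{**}=\pi/(2\sqrt{f'(0)})$, and that it spreads from every initial datum if $L$ is large enough. They also found that a connected zone is better for survival than a separated one. The location of the zone is examined in \cite{JPW,Sun}. In these works the zone does not move.

Moving interventions have been studied for the opposite purpose of removing a pest. In the rolling carpet strategy \cite{ALV,ALNV}, a treated band travels with the front. Bressan, Chiri and Salehi \cite{BCS} assign to a controlled front a cost per unit length, computed from controlled traveling waves; see also \cite{BT,Br}. In several dimensions, a control that acts along the whole front grows with the perimeter of the region to be converted. Bliman and Vauchelet \cite{BV} trigger an invasion by a feedback on a fixed domain. We are not aware of an earlier estimate of the least volume needed when all time-dependent zones are allowed.

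In this paper $N\geq2$, and a \emph{protection zone} is a measurable set $E\subset[0,\infty)\times\R^N$ with time sections $E(t)$. Its \emph{volume} is $\sup_t|E(t)|$. We put
\[
F(t,x,u)=f(u)\ \text{ for }x\in E(t),\qquad F(t,x,u)=g(u)\ \text{ for }x\notin E(t),
\]
and consider
\begin{equation}\label{p}\tag{$P$}
\left\{
\begin{array}{ll}
u_t=\Delta u+F(t,x,u), & t>0,\ x\in\Omega(t)=\{u(t,\cdot)>0\},\\
u=0,\quad u_t=\mu|\nabla u|^2, & t>0,\ x\in\partial\Omega(t),\\
u(0,x)=u_0(x), & x\in\R^N.
\end{array}
\right.
\end{equation}
Here $\mu\in(0,\infty]$, and $\mu=\infty$ stands for the Cauchy problem in $\R^N$. Solutions are understood in the weak sense described in Section \ref{ss:cp}. We say that \textbf{spreading} happens if $u(t,\cdot)\to1$ in $L^\infty_{loc}(\R^N)$ as $t\to\infty$.

We fix $f,g_0\in C^1([0,1])$. The function $f$ is monostable:
\[
f(0)=f(1)=0<f'(0),\qquad f>0\ \text{ in }(0,1).
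\]
The function $g_0$ is bistable and balanced: for some $\theta\in(0,1)$,
\[
\begin{gathered}
g_0(0)=g_0(1)=0,\qquad g_0<0\ \text{ in }(0,\theta),\qquad g_0>0\ \text{ in }(\theta,1),\\
g_0'(0)<0,\qquad g_0'(1)<0,\qquad \int_0^1g_0(s)\,ds=0.
\end{gathered}
\]
We write $g_\delta(u)=g_0(u)+\delta u(1-u)$ and assume

\smallskip
{\bf (H)}\qquad $g_\delta\le f$ on $[0,1]$ for all small $\delta>0$.
\smallskip

\noindent The reaction $g$ in \eqref{p} is always Lipschitz with $g_0\le g\le f$. The standard example is $f=u(1-u)$, $g_\delta=u(1-u)(u-\frac12+\delta)$. Small $\delta$ describes a severe Allee effect: the species can still spread, but the critical radius of an unprotected round colony is of order $1/\delta$.

Let $\lambda_1$ be the first Dirichlet eigenvalue of the unit ball and let $R_*=\sqrt{\lambda_1/f'(0)}$. This is the $N$-dimensional form of $L_{**}$. The initial function belongs to
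\[
\mathscr X:=\big\{u_0:\R^N\to[0,1]\ \text{Lipschitz with compact support}:\ u_0>0\text{ on }\overline{B_{R_*}}\big\}.
\]
It may be arbitrarily small. Some condition on its support is needed when $\mu<\infty$, because a small population with a small range dies out even under complete protection; see \cite{DuLin,DuLou} for $N=1$.

Our first result concerns the plane.

\begin{thm}\label{thm:plane}
Assume that {\bf (H)} holds and $N=2$. There are $r>0$ and a Lipschitz path $\xi:\R\to\R^2$, with $\xi=0$ on $(-\infty,0]$, which depend only on $f,g_0,\mu$ and have the following property. For every $u_0\in\mathscr X$ and all sufficiently large $t_0$, the zone
\[
E(t)=B_r(\xi(t-t_0))
\]
makes spreading happen for every $g$ with $g_0\le g\le f$, including $g=g_0$.
\end{thm}

In the standard example, one disc and one path therefore serve for all Allee thresholds up to and including $1/2$. For the general case we define the critical volume
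\[
\begin{aligned}
\mathcal V_N(\delta):=\inf\Big\{\sup_t|E(t)|:\ &\text{spreading happens in \eqref{p}}\\[-2mm]
&\text{with $g=g_\delta$ for all }u_0\in\mathscr X\Big\}.
\end{aligned}
\]

\begin{thm}\label{thm:volume}
Assume that {\bf (H)} holds. There are $c,C>0$, depending only on $N,f,g_0$ and $\min\{\mu,1\}$, such that the following assertions hold for all small $\delta>0$.
\begin{itemize}
\item[(I)] If $N=2$, then $c\le\mathcal V_2(\delta)\le C$.
\item[(II)] If $N=3$, then $c\le\mathcal V_3(\delta)\le C|\log\delta|^6$.
\item[(III)] If $N\ge4$, then $c\,\delta^{-(N-3)}\le\mathcal V_N(\delta)\le C\,\delta^{-(N-3)}$.
\end{itemize}
The upper bounds are achieved by time-periodic zones made of balls whose radius and speed are bounded independently of $\delta$. If $N\geq 4$, then for each $u_0\in\mathscr X$ and all $\delta<\delta(u_0)$, no zone of volume at most $c\,\delta^{-(N-3)}$ makes spreading happen from $u_0$.
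\end{thm}

By a standard energy argument (Remark \ref{rem:fixed}), a fixed zone needs a volume of at least $c\,\delta^{-(N-1)}$, and an infinite volume when $\delta=0$. We have not been able to decide whether $\mathcal V_3(\delta)$ is bounded.

One might expect the exponent $N-2$, since the total mean curvature of a sphere of radius $R=1/\delta$ is of order $R^{N-2}$. Our zones do better because they never push a large front. They lay down thin populated spherical shells, which survive without protection for a time of order $R^2$. A cavity enclosed by such shells then closes under its own curvature. The shells have area $R^{N-1}$ and a time $R^2$ is available to build them, which suggests the rate $R^{N-3}$. The difficulty is that an unfinished shell erodes quickly from its edge, and that a thin shell is short-lived. We pin the edge with smaller shells, and we thicken the shell by closing small cavities on it. These auxiliary shells are built in the same way, and their relative costs are summable over all scales.

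Several tools are borrowed. We regularize \eqref{p} as Du and Guo \cite{DuGuo} do, and use the relaxed limits of Barles and Perthame \cite{BP}. Lower solutions made from a profile and a distance function come from the study of the Allen--Cahn equation and mean curvature flow \cite{BSS,ESS}. The creation of thin double layers by a forcing term appears in the action minimization problem of \cite{KORV}. The lower bound in (III) rests on a monotonicity formula of Struwe's type \cite{St}; compare \cite{Il}.

Section \ref{sec:pre} contains the comparison principle and the basic lower solutions. In Section \ref{sec:suff} we construct the zones and prove Theorem \ref{thm:plane} and the upper bounds. The lower bounds are proved in Section \ref{sec:nec}, and Section \ref{sec:dis} discusses the results.

\section{Some preliminary results}\label{sec:pre}

We put $\bar\mu=\min\{\mu,1\}$ and fix $\alpha\in(\theta,1)$. Unless stated otherwise, constants depend only on $N,f,g_0,\bar\mu$. The potential $W(s)=-\int_0^sg_0$ is comparable to $s^2(1-s)^2$ on $[0,1]$.

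\subsection{Solutions and the comparison principle}\label{ss:cp}
Let $\beta_\ve$ be smooth and nondecreasing, with $\beta_\ve=0$ on $(-\infty,0]$ and $\beta_\ve=1$ on $[\ve,\infty)$. Put $b_\ve=1+\beta_\ve'/\mu$. The uniformly parabolic problem
\begin{equation}\label{reg}
b_\ve(u_\ve)\,\partial_tu_\ve=\Delta u_\ve+F(t,x,u_\ve),\qquad u_\ve(0,\cdot)=u_0,
\end{equation}
has a continuous solution $0\le u_\ve\le1$, which is of class $W^{1,2}_{p,loc}$ for $t>0$ and all $p<\infty$. Multiplying by $\partial_tu_\ve$ shows that $u_\ve$ is bounded in $H^1((0,T)\times\R^N)$ for each $T$. Hence a sequence $u_{\ve_j}$ with $\ve_j\to0$ converges in $C([0,T];L^2_{loc})$ for each $T$. This is how weak solutions are constructed in \cite{DuGuo}. By a solution $u$ of \eqref{p} we mean any such limit; uniqueness will not be used. For $t>0$ define
\[
\uu(t,x):=\liminf_{\ve\to0,\ (t',x')\to(t,x)}u_\ve(t',x').
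\]
Then $u(t,\cdot)\ge\uu(t,\cdot)$ a.e. We call a set \textbf{occupied} at time $t$ if $\uu(t,\cdot)\ge\alpha$ on it.

Let $\cO$ be a bounded, relatively open subset of $[t_0,t_1]\times\R^N$. Its parabolic boundary $\partial_p\cO$ consists of the lateral boundary $\overline\cO\setminus\cO$ and of $\overline\cO\cap\{t=t_0\}$. A \emph{lower solution} in $\cO$ is a Lipschitz function $v:\overline\cO\to[0,1]$, of class $W^{1,2}_{\infty,loc}$ where it is positive, such that for some $\gamma>0$,
\begin{align}
v_t-\Delta v&\le F(t,x,v)-\gamma &&\text{a.e. in }\{v>0\},\label{low1}\\
v_t&\le\tfrac{\bar\mu}2|\nabla v|^2 &&\text{a.e. in }\{0<v<\gamma\}.\label{low2}
\end{align}

\begin{lem}\label{lem:cp}
Let $v$ be a lower solution in $\cO$. Suppose either that $t_0>0$ and $v\le\uu$ on $\partial_p\cO\cap\{t<t_1\}$, or that $t_0=0$, $v(0,\cdot)\le u_0$ and $v=0$ on the lateral boundary. Then $v\le\uu$ in $\overline\cO\cap\{t_0<t<t_1\}$.
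\end{lem}

\begin{proof}
After decreasing $t_1$ slightly, we may assume that the boundary inequality holds on the compact set $\partial_p\cO$. Fix a small $\eta>0$. Then $u_\ve\ge(v-\eta)_+$ on $\partial_p\cO$ for small $\ve$.

Let $\Psi'=\frac12(1+\beta_\ve(\Psi))$ and $\Psi(0)=0$, so that $s-\ve\le\Psi(s)\le s$ for $s\ge0$. Put $v_\ve=\Psi(v-\eta)$. Where $v_\ve>0$,
\[
b_\ve(v_\ve)\partial_tv_\ve-\Delta v_\ve
=\Psi'\Big[v_t-\Delta v+\beta_\ve'(v_\ve)\Big(\frac{v_t}\mu-\frac{|\nabla v|^2}2\Big)\Big]
\le\Psi'\,[F(t,x,v)-\gamma],
\]
provided $\eta+2\ve<\gamma$. If $v_\ve\ge\ve$, then $\Psi'=1$ and $|v-v_\ve|\le\eta+\ve$. If $v_\ve<\ve$, then $\Psi'\ge\frac12$, and $F(t,x,v)$ and $F(t,x,v_\ve)$ are $O(\eta+\ve)$. In both cases the right side is at most $F(t,x,v_\ve)$ when $\eta$ and $\ve$ are small.

Thus $\omega=v_\ve-u_\ve$ satisfies $b_\ve(u_\ve)\omega_t-\Delta\omega\le C_\ve\omega$ in $\{\omega>0\}$. The maximum principle for strong solutions \cite[Chapter VII]{Li} gives $\omega\le0$. Now let $\ve\to0$ and then $\eta\to0$.
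\end{proof}

\subsection{Lower solutions}
Recall that $F\ge g\ge g_0$ for every zone $E$. Lemma \ref{lem:carry} is the only result of this subsection that uses protection.

\begin{lem}\label{lem:relax}
There are $\lambda,M_0>0$ such that, if $B_r(x_0)$ is occupied at time $t_0$, then
\[
\uu(t_0+t,x_0)\ge1-(1-\alpha)e^{-\lambda t}-e^{M_0t+1-r}\qquad\text{for all }t>0.
\]
\end{lem}

\begin{proof}
Translate $(t_0,x_0)$ to the origin and choose $\lambda$ with $g_0(s)\ge\lambda(1-s)$ on $[\alpha,1]$. Put
\[
\zeta=1-(1-\alpha)e^{-\lambda t},\qquad\psi=\exp\big(M_0t+\sqrt{1+|x|^2}-r\big),\qquad v=(\zeta-\psi)_+.
\]
Since $\Delta\psi\le(N+1)\psi$, for large $M_0$ we have
\[
v_t-\Delta v\le g_0(\zeta)-(M_0-N-1)\psi\le g_0(v)-e^{-r}\quad\text{in }\{v>0\}.
\]
Also $v_t\le\lambda-M_0\alpha/2\le0$ where $0<v<\alpha/2$. Finally, $v(0,\cdot)\le\alpha$, and $v=0$ for $|x|\ge r$. Lemma \ref{lem:cp} applies.
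\end{proof}

Next we show that a protected ball carries the population along with it. It will matter that the admissible speed does not depend on the radius $r$.

\begin{lem}\label{lem:carry}
There are $r_0,c_0>0$ such that for all $u_0\in\mathscr X$ and $r>0$ there is $t_*>0$, independent of $g$ and $E$, with the following property. Let $\xi:[0,t_1]\to\R^N$ be $c_0$-Lipschitz and vanish on $[0,t_*]$. If $B_{r+r_0}(\xi(t))\subset E(t)$ for $t\in[0,t_1]$, then $B_r(\xi(t))$ is occupied at each time $t\in[t_*,t_1)$.
\end{lem}

\begin{proof}
Let $\varphi$ be the principal Dirichlet eigenfunction of $B_1$ with $\varphi(0)=\max\varphi=1$. For $0<\sigma\le\alpha$, $0<\nu\le\frac12$, $\rho>0$ and $\zeta\in\R^N$, put
\[
v(x)=\sigma\big[(1-\nu)\varphi+\nu\varphi^2\big]\Big(\frac{x-\zeta}\rho\Big),\qquad x\in\overline{B_\rho(\zeta)}.
\]
Call $(\sigma,\nu,\rho)$ admissible if $f(s)>(1+\nu)\lambda_1\rho^{-2}s$ on $(0,\sigma]$. In that case Hopf's lemma gives $\nabla v\ne0$ on $\partial B_\rho(\zeta)$ and
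\[
\Delta v+f(v)\ge f(v)-(1+\nu)\lambda_1\rho^{-2}v+2\nu\sigma\rho^{-2}|\nabla\varphi|^2>0\quad\text{on }\overline{B_\rho(\zeta)}.
\]
Now let the parameters depend on $t$, with $(\sigma,\nu,\rho)$ in a compact admissible set and $B_\rho(\zeta)\subset E(t)$. If their speed is small enough, depending only on that set, then $v$ is a lower solution.

Fix $r_0>R_*$ such that $(\alpha,\frac12,r_0)$ is admissible, and let $c_0$ be an allowed speed for this triple. Given $u_0$, choose $\rho>R_*$ close to $R_*$, and then $\nu$ and $\sigma$ small. The triple is then admissible, and $v\le u_0$ for $\zeta=0$. Slowly increase $\rho$ to $r_0$, then $\nu$ to $\frac12$, and then $\sigma$ to $\alpha$. Given $a\in B_r$, move $\zeta$ to $a$ during a further time $r/c_0$. Let $t_*$ be the total time, and afterwards take $\zeta=a+\xi(t)$. Lemma \ref{lem:cp} gives $\uu(t,a+\xi(t))\ge\alpha$ for $t\in[t_*,t_1)$.
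\end{proof}

\begin{lem}\label{lem:spread}
There is $C_0$ such that, for $g=g_\delta$ with small $\delta>0$, spreading happens if $B_{C_0/\delta}$ is occupied at some time.
\end{lem}

\begin{proof}
Put $R=C_0/\delta$ with $C_0\ge4$. By Lemma \ref{lem:relax}, after a further time $\delta^{-1/2}$ we have $\uu\ge1-\delta$ on $B_{3R/4}$. Take this as the origin of time. For $\gamma=c_1\delta$ with $c_1$ small,
\[
p(s)^2:=2\int_s^{1-\delta}(g_\delta-\gamma)\ge c\,\delta(1-\delta-s),\qquad0\le s\le1-\delta.
\]
Indeed, $g_\delta\ge2\gamma$ on $[\alpha,1-\delta]$, while for $s\le\alpha$ the integral is at least $-W(1-\delta)+c\delta-\gamma$.

Let $q$ increase from $0$ to $q(0)=1-\delta$ according to $q'=p(q)$, and extend it by constants. The increase takes place on an interval of length at most $C\delta^{-1/2}$. The function $v=q(R/2+c_2\delta t-|x|)$ satisfies
\[
v_t-\Delta v-g_\delta(v)=p(v)\Big(c_2\delta+\frac{N-1}{|x|}\Big)-\gamma\le-\frac\gamma2\quad\text{in }\{0<v<1-\delta\},
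\]
if $c_2$ is small and $C_0$ is large. Inequality \eqref{low1} is clear where $v=1-\delta$, and \eqref{low2} follows from $p(0)\ge c\sqrt\delta$. Hence $B_{c_2\delta t}$ is occupied at each time $t>0$, and Lemma \ref{lem:relax} gives spreading.
\end{proof}

The last lemma turns motion by mean curvature into lower solutions.

\begin{lem}\label{lem:profile}
There is $M>0$ with the following property. For each small $\kappa>0$ there are $\alpha_\kappa\in(\alpha,1-c\sqrt\kappa)$, $D\le C|\log\kappa|$, and a nondecreasing function $q_\kappa$, equal to $0$ on $(-\infty,-D]$ and to $\alpha_\kappa$ on $[0,\infty)$, such that $q_\kappa(z)$ is a lower solution whenever $z$ is Lipschitz, is smooth near $\{-D\le z\le0\}$, and satisfies on this set
\begin{equation}\label{z}
\big||\nabla z|^2-1\big|\le\kappa,\qquad z_t-\Delta z\le-M\kappa,\qquad z_t\le\bar\mu\sqrt\kappa/4.
\end{equation}
\end{lem}

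\begin{proof}
Fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $[0,\theta]$ and $\zeta=-1$ on $[\alpha,1]$. Define $\alpha_\kappa\in(\alpha,1)$ by $2W(\alpha_\kappa)=\kappa$, and put
\[
p=\sqrt{(1-2\kappa)(2W+\kappa\zeta)}\ \text{ on }[0,\alpha_\kappa],\qquad D=\int_0^{\alpha_\kappa}\frac{ds}{p(s)}.
\]
The function $p^2$ is comparable to $s^2+\kappa$ on $[0,\alpha]$ and to $(\alpha_\kappa-s)(1-s)$ on $[\alpha,\alpha_\kappa]$. Hence $D\le C|\log\kappa|$ and $(g_0)_-+|\zeta'|\le Cp$. Let $q_\kappa$ increase from $0$ to $\alpha_\kappa$ on $[-D,0]$ according to $q_\kappa'=p(q_\kappa)$. It is $C^{1,1}$ on $(-D,\infty)$.

Put $v=q_\kappa(z)$ and $k=(1-2\kappa)|\nabla z|^2$. Where $0<v<\alpha_\kappa$ we have $\kappa\le1-k\le3\kappa$, so for large $M$,
\[
\begin{aligned}
v_t-\Delta v-g_0(v)&=p(v)(z_t-\Delta z)-(1-k)g_0(v)-\tfrac12k\kappa\zeta'(v)\\
&\le-\kappa\big(p(v)+(g_0(v))_+\big).
\end{aligned}
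\]
The final bound also holds a.e. where $v=\alpha_\kappa$. Since $p+(g_0)_+$ has a positive minimum on $[0,\alpha_\kappa]$, we obtain \eqref{low1}. For $0<v\le\theta$ we have $p(v)|\nabla z|^2\ge\sqrt\kappa/2$, so the last condition in \eqref{z} gives \eqref{low2}.
\end{proof}

\section{Sufficient conditions for spreading: proof of Theorem \ref{thm:plane} and of the upper bounds}\label{sec:suff}

The lemmas of Sections \ref{ss:shell} and \ref{ss:patch} hold for every zone $E$. In them, time $0$ denotes an arbitrary positive time. For a large length $s$ we write
\begin{equation}\label{par}
L=\log s,\qquad H=H(s)=L^6,\qquad\kappa=L/s^2.
\end{equation}
Then $D\le CL$ and $1-\alpha_\kappa\ge e^{-L}$. Moreover, any bound $z_t\le C/s$ implies the last condition in \eqref{z} when $s$ is large.

\subsection{Shells and cavities}\label{ss:shell}
A \emph{moving sphere} is a family $\Sigma(t)=\partial B_{\rho(t)}(x_0)$ with $\rho'=-(N-1)/\rho$. Away from $\Sigma(t)$ and $x_0$, the distance $d(t,x)=\big||x-x_0|-\rho(t)\big|$ satisfies
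\begin{equation}\label{dist}
d_t-\Delta d=(N-1)\Big|\frac1\rho-\frac1{|x-x_0|}\Big|\ge0.
\end{equation}

\begin{lem}\label{lem:shell}
Let $s$ be large and $L^2<t_1\le L^{9/2}s^2$. Let $\Sigma$ be a moving sphere of radius at least $s$ on $[0,t_1]$.
\begin{itemize}
\item[(i)] The function $v_\Sigma=q_\kappa(H/4-M\kappa t-d)$ is a lower solution for $t\in[0,t_1]$. It vanishes where $d\ge H/3$ and equals $\alpha_\kappa$ where $d\le H/8$.
\item[(ii)] If the $H$-neighborhood of a set is occupied at time $0$, then $\uu(L^2,\cdot)\ge\alpha_\kappa$ on its $H/2$-neighborhood.
\item[(iii)] If the $H$-neighborhood of $\Sigma(0)$ is occupied at time $0$, then $\uu(t,\cdot)\ge\alpha_\kappa$ on $\Sigma(t)$ for $L^2\le t<t_1$.
\end{itemize}
\end{lem}

\begin{proof}
Since $M\kappa t_1+D=o(H)$, part (i) follows from \eqref{dist} and Lemma \ref{lem:profile}. Part (ii) is Lemma \ref{lem:relax} with $r=L^3$ and $t=L^2$. The sphere moves by $o(1)$ during $[0,L^2]$. Under the hypothesis of (iii) we thus have $v_\Sigma\le\uu$ at time $L^2$, and Lemma \ref{lem:cp} gives (iii).
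\end{proof}

Put $K_0=30N^2$ and $K=9NK_0$. The \emph{cage} of size $s$ about $x_0$, placed at time $0$, consists of the $2N$ moving spheres with centers $x_0\pm Kse_i$ and radius $(K+2)s$ at time $0$.

\begin{lem}\label{lem:cage}
Let $s$ be large. If the $H$-neighborhoods of the spheres of the cage are occupied at time $0$, then $\uu(t,\cdot)\ge\alpha_\kappa$ on $B_s(x_0)$ for $K_0s^2\le t\le8K_0s^2$.
\end{lem}

\begin{proof}
For $t\le9K_0s^2$ the radii exceed $(K+1)s$. So the intersection $\cO(t)$ of the $2N$ open balls satisfies $B_s(x_0)\subset\cO(t)\subset B_{2Ns}(x_0)$. By Lemma \ref{lem:shell}(iii), $\uu\ge\alpha_\kappa$ on $\partial\cO(t)$ for $L^2\le t<9K_0s^2$. Choose $x_1$ with $|x_1-x_0|=3Ns$ and put
\[
z=|x-x_1|-6Ns+\frac t{6Ns}.
\]
In $\cO(t)$ we have $Ns\le|x-x_1|\le5Ns$. Hence $z_t-\Delta z\le-1/(30Ns)$, and \eqref{z} holds. Moreover $z<-D$ at $t=L^2$, and $z\ge0$ for $t\ge K_0s^2$. Lemma \ref{lem:cp}, applied to $q_\kappa(z)$, gives the result.
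\end{proof}

\subsection{Building a patch from smaller patches}\label{ss:patch}
For a closed cube $Q\subset\R^{N-1}$ of side $\ell$, let $Q^r$ be the concentric cube of side $\ell+2r$. A \emph{patch of size $\ell$ on a time interval $I$} consists of a moving sphere, a chart
\[
X(t,y)=x_0+\rho(t)\,O\frac{(y,\varrho)}{|(y,\varrho)|}\qquad(O\text{ orthogonal},\ \varrho>0),
\]
and a cube $Q$ of side $\ell$, such that $Q^\ell\subset[-3\varrho,3\varrho]^{N-1}$ and $\varrho/2\le\rho\le2\varrho$ on $I$. The patch is \textbf{filled} at time $t$ if the $H(\ell)$-neighborhood of $X(t,Q)$ is occupied at time $t$.

For $t\in I$ we have $\rho(t)\ge\ell/4$, and $X(t,\cdot)$ is $2$-Lipschitz. Let $y(x)$ be the chart coordinate of the radial projection of $x$. It does not depend on $t$. In a $c\ell$-neighborhood of $X(t,Q^\ell)$ it is $C$-Lipschitz and satisfies
\begin{equation}\label{chart}
|\nabla^jy|\le C\ell^{1-j}\quad(1\le j\le3),\qquad|\nabla(\eta\cdot y)|\ge c|\eta|\quad(\eta\in\R^{N-1}).
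\end{equation}
Let $I_s=[-s^2/(4N),s^2/(4N)]$. A moving sphere of radius $\varrho\ge s$ at time $0$ is covered by $C(\varrho/s)^{N-1}$ patches of size $s$ on $I_s$. To see this, use $2N$ charts and cover $[-\varrho,\varrho]^{N-1}$ in each.

The next lemma is the main step. Its point is that the number of small patches exceeds the ratio of the areas only by a factor close to $1$.

\begin{lem}\label{lem:key}
There are $s_*,\Lambda_*,C_*$ with the following property. Let
\[
s\ge s_*,\qquad\Lambda_*\le\Lambda\le2(\log s)^2,\qquad w=\Lambda s,\qquad\ell=\Lambda^2s,
\]
and let $\cP$ be a patch of size $\ell$ on $I_s\cup[0,3w^2]$. Then there is a family of at most
\[
(1+C_*/\Lambda)(\ell/s)^{N-1}
\]
patches of size $s$ on $I_s$, lying within distance $C_*\ell$ of $\cP$, such that if they are all filled at time $0$, then $\cP$ is filled at every time in $[w^2/2,2w^2]$.
\end{lem}

\begin{proof}
We use the notation \eqref{par}. The symbols $\Sigma,d,X,y,Q$ refer to $\cP$. Put $t_1=K_0s^2$ and $Q_+=Q^{K_1w}$. The constant $K_1$ is fixed in Step 2. After that we take $\Lambda_*$ large, and finally $s_*$ large.

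\smallskip
{\bf Step 1}. The family.

It has three parts.
\begin{itemize}
\item[(a)] Patches on $\Sigma$, in the chart $X$, whose cubes cover $Q_+$. At most $(\Lambda^2+2K_1\Lambda+1)^{N-1}$ are needed.
\item[(b)] Choose at most $C\Lambda^{N-2}$ points $y_i\in\partial Q_+$ such that each point of $\partial Q_+$ is within distance $w$ of one of them. Let $\partial B_i(t)$ be the moving sphere with center $X(0,y_i)$ and radius $10Nw$ at time $0$. Cover each of these spheres by $C\Lambda^{N-1}$ patches.
\item[(c)] Choose at most $C\Lambda^{N-1}$ points $y_j'\in Q$ such that each point of $Q$ is within distance $w$ of one of them. At time $0$, place a cage of size $s$ about each point $X(t_1,y_j')$. Cover each cage by $C$ patches.
\end{itemize}
Parts (b) and (c) contain at most $C\Lambda^{2N-3}$ patches. Since $(\ell/s)^{N-1}=\Lambda^{2N-2}$, the count is as stated. Assume now that all these patches are filled at time $0$.

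\smallskip
{\bf Step 2}. The spheres in (b) pin the edge.

We have $3w^2\le L^{9/2}s^2$, and the radius of $B_i(t)$ is at least $5Nw$ for $t\le3w^2$. By Lemma \ref{lem:shell}(iii), $\uu\ge\alpha_\kappa$ on $\partial B_i(t)$ for $L^2\le t<3w^2$. Define
\[
\cO=\Big\{(t,x):\ L^2\le t\le3w^2,\ d(t,x)<w,\ y(x)\in\operatorname{int}Q_+,\ x\notin\bigcup_i\overline{B_i(t)}\Big\}.
\]
During $[0,3w^2]$ the radius of $\Sigma$ changes by at most $12Nw/\Lambda\le w$. Thus a point with $d\le w$ and $y\in\partial Q_+$ is within distance $4w$ of some $X(0,y_i)$, and so lies in the open ball $B_i(t)$. It follows that
\begin{equation}\label{lateral}
d=w\quad\text{or}\quad\uu\ge\alpha_\kappa\qquad\text{on the lateral boundary of }\cO,\text{ for }t<3w^2.
\end{equation}
On $\overline{B_i(t)}$ we have $|y-y_i|\le Cw$. We can therefore fix $K_1$ so that $\cO$ contains all points with $L^2\le t\le3w^2$, $d<w$ and $y\in Q^w$.

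By (a) and Lemma \ref{lem:shell}(ii), $v_\Sigma\le\uu$ on $\overline\cO\cap\{t=L^2\}$. Lemma \ref{lem:cp} and \eqref{lateral} now give
\begin{equation}\label{thin}
\uu\ge\alpha_\kappa\qquad\text{in }\overline\cO\cap\{d\le H/8,\ t<3w^2\}.
\end{equation}

\smallskip
{\bf Step 3}. The cages in (c) thicken the patch.

Fix $j$ and put $\psi(x)=|y(x)-y_j'|^2$. By \eqref{chart} there is a constant $A$ such that $\Delta\psi\le A$ and $\psi\le A|\nabla\psi|^2$ in $\cO$. For $t\ge t_1$ put
\[
\sigma=s^2/L^2,\qquad\tau=t-t_1+\sigma,\qquad G=(\sigma/\tau)^{A^2}e^{-A\psi/\tau}.
\]
Then
\[
G_t-\Delta G=G\Big[\frac{A\Delta\psi-A^2}\tau+\frac{A\psi-A^2|\nabla\psi|^2}{\tau^2}\Big]\le0.
\]
Define
\[
h=\frac H{16}-2M\kappa t+L^{6A^2+7}G,\qquad\omega=(1+|\nabla h|^2)^{-1/2},\qquad z=\omega\,(h-d).
\]
We verify \eqref{z} in $\cO\cap\{t\ge t_1\}$. There $H/32\le h\le L^C$. Since $\sqrt\tau\ge s/L$, \eqref{chart} gives $|\partial_t^a\nabla^bh|\le L^Cs^{-2a-b}$ for $a\le1$ and $b\le3$. Hence
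\[
\omega=1+o(1),\qquad|\nabla\omega|+|\omega_t|+|\Delta\omega|\le L^Cs^{-3}.
\]
On $\{-D\le z\le0\}$ we have $h\le d\le h+2D$, so $z$ is smooth near this set. As $h$ is constant along rays from the center of $\Sigma$, we have $\nabla h\cdot\nabla d=0$, and $\omega(\nabla h-\nabla d)$ is a unit vector. With \eqref{dist} we obtain, on this set,
\[
|\nabla z|^2=1+O(L^Cs^{-3}),\qquad z_t-\Delta z\le-2M\kappa\omega+O(L^Cs^{-3}),\qquad z_t\le C/s.
\]
Since $L^Cs^{-3}=o(\kappa)$, the function $v=q_\kappa(z)$ is a lower solution.

The function $v$ vanishes where $d\ge h+2D$. So $v\le\uu$ on the lateral boundary, by \eqref{lateral}. Consider next a point with $t=t_1$ and $v>0$. If $\psi\ge s^2/16$, then $L^{6A^2+7}G\le1$. Hence $d\le H/8$, and \eqref{thin} applies. If $\psi<s^2/16$, then $|x-X(t_1,y_j')|\le s/2+d<s$, and Lemma \ref{lem:cage} applies to the $j$th cage. In both cases $\uu\ge\alpha_\kappa\ge v$. Lemma \ref{lem:cp} gives $\uu\ge v$ in $\cO\cap\{t_1<t<3w^2\}$.

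Finally, let $t\in[w^2/2,2w^2]$, and let $x$ be within distance $H(\ell)$ of $X(t,Q)$. Then $(t,x)\in\cO$, $d\le H(\ell)$, and $|y(x)-y_j'|\le2w$ for some $j$. For this $j$ we have $w^2/4\le\tau\le2w^2$, $\sigma/\tau\ge L^{-6}/8$ and $\psi/\tau\le16$. Hence $h\ge cL^7\ge H(\ell)$. Thus $z\ge0$ and $\uu(t,x)\ge\alpha_\kappa>\alpha$.
\end{proof}

\subsection{The schedule}\label{ss:schedule}
We may assume $\Lambda_*\ge\max\{C_*,12N\}$. Let $\ell_*$ be a large constant, chosen after $s_*,\Lambda_*,C_*$ and $c_0$. Let $R$ be much larger still. Put
\[
\Lambda(\ell)=\min\big\{(\log\ell)^2,\ (\Lambda_*+\log(R/\ell))^2,\ \log R\big\}.
\]
Starting from $R$, iterate the map $\ell\mapsto\ell/\Lambda(\ell)^2$ until the value is at most $\ell_*$. Label the values $\ell_0<\dots<\ell_n=R$, and put
\[
\Lambda_k=\Lambda(\ell_k),\qquad T_k=(\ell_k/\Lambda_k)^2,\qquad m_k=(1+C_*/\Lambda_k)(\ell_k/\ell_{k-1})^{N-1}.
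\]
Then $\sqrt{\ell_*}\le\ell_0\le\ell_*$ and $\Lambda_k\ge\Lambda_*$. For $k\geq1$ we have $\Lambda_k\le2(\log\ell_{k-1})^2$. So Lemma \ref{lem:key} applies with $s=\ell_{k-1}$, $\ell=\ell_k$ and $w^2=T_k$. The numbers $\log\ell_k$ increase by at least $1$ at each step. Hence $n\le\log R$ and $\sum_k\Lambda_k^{-1}\le C$, which gives
\begin{equation}\label{count}
(\ell_k/\ell_0)^{N-1}\le m_1\cdots m_k\le C(\ell_k/\ell_0)^{N-1}.
\end{equation}
Let $m_{n+1}\le C$ be the number of patches of size $R$ used to cover a cage of size $R$. With $\ell_{n+1}=R$ and $\Lambda_{n+1}=1$, \eqref{count} also holds for $k=n+1$.

Suppose that positive numbers $\tau_0,\dots,\tau_{n+1}$ satisfy
\begin{equation}\label{slots}
m_k\tau_{k-1}\le\tau_k\le T_{k-1},\qquad1\le k\le n+1.
\end{equation}
We construct a finite tree of \emph{tasks}. A task $J$ of level $k$ has a site $x_J$, a deadline $t_J$, and the time slot $[t_J-\tau_k,t_J]$. If $k\le n$, it also has a patch of size $\ell_k$ on $[t_J-T_k,t_J+4T_k]$, and $x_J$ is the image under $X(t_J,\cdot)$ of the center of its cube.

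The root has level $n+1$, site $0$ and a given deadline $\bar t>\tau_{n+1}$. Its children are the patches covering the cage of size $R$ about $0$, placed at time $\bar t+T_n$. The children of a task $J$ of level $k\in\{1,\dots,n\}$ are the patches given by Lemma \ref{lem:key}, with $t_J+T_{k-1}$ as time $0$. In both cases the $i$th child receives the deadline $t_J-(i-1)\tau_k/m_k$.

The time interval required of a child's patch lies within $3T_{k-1}\le\ell_{k-1}^2/(4N)$ of $t_J+T_{k-1}$, so the construction is consistent. By \eqref{slots}, the slots of the children lie in that of the parent and have disjoint interiors. The site of each descendant of a task $J$ of level $k$ is within distance $C_1\ell_k$ of $x_J$, where $C_1$ does not depend on $\ell_*$. The tree does not depend on $u_0$ or $g$.

\begin{prop}\label{prop:tree}
There is $r_*$, depending on $\ell_*$ but not on $R$, with the following property. If $B_{r_*}(x_J)$ is occupied at time $t_J$ for every task $J$ of level $0$, then $B_R$ is occupied at all times in $\bar t+T_n+[K_0R^2,8K_0R^2]$.
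\end{prop}

\begin{proof}
We claim that the patch of each task $J$ of level $k\le n$ is filled during $[t_J+T_k,t_J+2T_k]$. For $k=0$ this follows from Lemma \ref{lem:relax}, with $r_*=C\ell_*^2$. Assume it for level $k-1$. The deadlines of the children of $J$ lie in $[t_J-T_{k-1},t_J]$, so their patches are all filled at time $t_J+T_{k-1}$. Since $T_{k-1}\le T_k/2$, Lemma \ref{lem:key} proves the claim for $J$. In the same way, the children of the root are all filled at time $\bar t+T_n$. Lemma \ref{lem:cage} completes the proof.
\end{proof}

It remains to bring the population to the sites of level $0$ on time. A \emph{carrier} is a protected ball of radius $r_*+r_0$ whose center moves with speed at most $c_0$. A new carrier may branch off from an existing one. If a carrier descends from one that stayed at the origin during $[0,t_*]$, then Lemma \ref{lem:carry} applies to the concatenated path. So, from time $t_*$ on, the concentric ball of radius $r_*$ is occupied for as long as the carrier exists.

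\subsection{Proof of Theorem \ref{thm:plane}}\label{ss:plane}
Let $N=2$. Take $\tau_k=\ell_k^{3/2}$ for $k\le n$, and $\tau_{n+1}=2m_{n+1}\tau_n$. For $1\le k\le n$ we have $m_k\le2\Lambda_k^2$ and $\tau_k=\Lambda_k^3\tau_{k-1}$. Thus $\tau_k/m_k\ge2\tau_{k-1}$ for $1\le k\le n+1$. Also $T_{k-1}\ge\ell_k^2(\log\ell_k)^{-12}\ge\tau_k$ if $\ell_*$ is large. So \eqref{slots} holds.

Consider two tasks of level $0$ whose nearest common ancestor has level $k$. Their sites are at most $2C_1\ell_k$ apart. Their deadlines differ by at least
\[
\tau_k/m_k-\tau_{k-1}\ge\ell_{k-1}^{3/2}\ge2C_1\ell_k/c_0,
\]
again if $\ell_*$ is large. Here we use that $c_0$ and $C_1$ do not depend on $\ell_*$. Hence a single carrier can start at the origin, be at every site of level $0$ at its deadline, and return. This tour takes a time at most $CR^{3/2}$.

Let $R_j=2^jR_0$ with $R_0$ large. Let $\xi$ perform the tours for $R_0,R_1,\dots$ in succession, starting at time $0$. The root deadline of the $j$th tour lies in $[0,CR_j^{3/2}]$, and $T_n\le R_j^2$. Take $r=r_*+r_0$ and $t_0\ge t_*$. By Proposition \ref{prop:tree}, $B_{R_j}$ is occupied whenever
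\[
2K_0R_j^2\le t-t_0\le8K_0R_j^2=2K_0R_{j+1}^2.
\]
So $B_{c\sqrt t}$ is occupied at every large time $t$, and Lemma \ref{lem:relax} gives spreading. \hfill$\Box$

\subsection{Proof of the upper bounds in Theorem \ref{thm:volume}}
Take $R=C_0/\delta$, and keep one carrier at the origin at all times. For $N=2$ we add the carrier that makes the tour of Section \ref{ss:plane}. For $N\ge3$ put
\[
V=C_2(\log R)^6\quad(N=3),\qquad V=C_2R^{N-3}\quad(N\ge4),
\]
and take $\tau_0=1/V$ and $\tau_k=m_k\tau_{k-1}$. By \eqref{count},
\[
\frac{\tau_k}{T_{k-1}}\le\frac CV\,\ell_k^{N-3}\Lambda_k^4\Lambda_{k-1}^2.
\]
The product $\Lambda_k^4\Lambda_{k-1}^2$ is at most $(\log R)^6$. It is also at most $C(1+\log(R/\ell_k))^{12}\le CR/\ell_k$. Hence \eqref{slots} holds if $C_2$ is large.

Let $\Theta_0=0$ and $\Theta_k=\sum_{j=1}^kC_1\ell_j/c_0\le C\ell_k$. The carrier at the origin serves the root. Every task $J$ of level $k\le n$ receives its own carrier. It leaves the site of the parent $J'$ at time $t_J-\tau_k-\Theta_{k+1}$, reaches $x_J$ by time $t_J-\tau_k-\Theta_k$, and stays there until it is removed at time $t_J+1$. The departure time lies in $[t_{J'}-\tau_{k+1}-\Theta_{k+1},t_{J'}]$, when the parent's carrier is at $x_{J'}$. So each carrier branches off from that of its parent.

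The deadlines of level $k$ are at least $\tau_k$ apart. By \eqref{count}, the number of carriers of level $k$ present at any one time is therefore at most
\[
2+\frac{\Theta_{k+1}+1}{\tau_k}\le2+CV\ell_{k+1}\ell_k^{1-N}\le2+CV\ell_k^{-1/2}.
\]
Here we used $\ell_{k+1}\le\ell_k^{3/2}$ and $N\ge3$. The sum over $k$ is at most $2(n+1)+CV\le CV$. So the union of all carriers has volume at most $CV$.

In every dimension we now repeat this finite schedule periodically, without overlap. The resulting zone does not depend on $u_0$. Given $u_0\in\mathscr X$, consider a period that starts after $t_*$. By Lemma \ref{lem:carry} and Proposition \ref{prop:tree}, $B_R$ becomes occupied. By Lemma \ref{lem:spread}, spreading happens. \hfill$\Box$

\section{Necessary conditions for spreading: proof of the lower bounds}\label{sec:nec}

Let $g=g_\delta$, and let $U$ be the solution of \eqref{p} with $\mu=\infty$. Since $b_\ve(u_\ve)=1$ where $u_\ve>\ve$, the maximum principle gives $u_\ve\le U+\ve e^{Ct}$. Hence $u\le U$, and it suffices to rule out spreading for $U$. Put $V=\sup_t|E(t)|$.

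\subsection{A lower bound in all dimensions}
There is $\lambda'>0$ such that $F(t,x,s)\le-\lambda's+C\mathbf 1_E$ for $0\le s\le\theta/2$ and all small $\delta$. Take $u_0\in\mathscr X$ with $u_0\le\theta/4$. As long as $U\le\theta/2$, Duhamel's formula gives
\[
U\le\frac\theta4+C\int_0^\infty e^{-\lambda'\tau}\min\{1,V\tau^{-N/2}\}\,d\tau.
\]
For small $V$ the right side is less than $\theta/2$. Then $U\le\theta/2$ for all times. This proves the lower bounds in (I) and (II).

\subsection{The sharp lower bound for $N\ge4$}
The remaining assertions of Theorem \ref{thm:volume} follow from the next proposition with $R=1/\delta$.

\begin{prop}\label{prop:lower}
Let $N\ge4$. There are $c>0$ and $\eta\in(0,1)$ such that for each $u_0\in\mathscr X$ the following holds for all large $R$. If $0\le\delta\le1/R$ and $V\le cR^{N-3}$, then
\[
\mathcal M(t):=\sup_{\mathcal Q}\int_{\mathcal Q}U(t,x)^2dx\le\eta R^N\qquad\text{for all }t\ge1,
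\]
where $\mathcal Q$ ranges over the cubes of side $R$. In particular, spreading does not happen.
\end{prop}

\begin{proof}
Put
\[
e=\tfrac12|\nabla U|^2+W(U),\qquad\Phi=\int_0^Us(1-s)\,ds,\qquad S=\mathbf 1_E\,(f-g_\delta)(U).
\]
Since $|F|\le CU$, parabolic estimates give $|\nabla U|\le C$ for $t\ge1$. They also give $\int(e+U^2)\,dx\le C(u_0)$ at $t=1$, uniformly in $E$ and $\delta$. The function $\mathcal M$ is continuous. So it suffices to show that $\mathcal M\le\eta R^N$ on $[1,T]$ implies $\mathcal M(T)\le\eta R^N/2$.

Fix a cube $\mathcal Q_0$ of side $R$ and take its center as the origin. For $t\in[1,T]$ put
\[
\tau=T+R^2-t,\qquad G=\tau^{-N/2}\exp\Big(-\frac{|x|^2}{4\tau}\Big),\qquad Y=U_t-\frac{x\cdot\nabla U}{2\tau},
\]
and write $\av\psi=\int\psi G\,dx$. Note that $\av{\mathbf 1_E}\le V\tau^{-N/2}$.

\smallskip
{\bf Step 1}. A monotonicity formula.

We have $G_t=-\Delta G$ and
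\begin{equation}\label{div}
\operatorname{div}(G\nabla U)=G\,(Y-g_\delta(U)-S).
\end{equation}
Moreover $\nabla(e-\delta\Phi)=\operatorname{div}(\nabla U\otimes\nabla U)-(U_t-S)\nabla U$. Integration by parts gives
\[
\frac d{dt}\av{e-\delta\Phi}=-\av{Y(Y-S)}+\frac{\av{|\nabla U|^2}}{2\tau}.
\]
Hence $I=\tau\av{e-\delta\Phi}$ satisfies
\begin{equation}\label{mono}
I'\le-\av W-\frac\tau2\av{Y^2}+\delta\av\Phi+CV\tau^{1-N/2}.
\end{equation}
Choose $\phi\in C^1([0,1])$ with $\phi(0)=\phi(1)=0$ and $\phi'=1$ near $0$ and near $1$. Then $|\phi|+|g_\delta|\le C\sqrt W$ and $\phi'\ge1-CW$. Multiply \eqref{div} by $\phi(U)$, integrate, and use $|\nabla U|\le C$. This gives $\av{|\nabla U|^2}\le C\av{W+Y^2+\mathbf 1_E}$. Since $\tau\ge2$, \eqref{mono} yields a constant $\gamma\in(0,\frac12)$ such that
\begin{equation}\label{mono2}
I'\le-2\gamma\av e+\delta\av\Phi+CV\tau^{1-N/2}.
\end{equation}

\smallskip
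{\bf Step 2}. Absorbing the term $\delta\av\Phi$.

Let $\chi=\min\{(3U-1)_+,1\}$. Then $|\nabla\chi|\le Ce$ and $\Phi\le U^2\le C(W+\chi)$. In each cube $\mathcal Q$ of side $R$, the set $\{\chi>0\}$ has measure at most $9\eta R^N$. For $\eta\le1/18$, H\"older's inequality and the Sobolev--Poincar\'e inequality give
\[
\int_{\mathcal Q}\chi G\le C\eta^{1/N}R\int_{\mathcal Q}|\nabla(\chi G)|.
\]
Summing over a partition of $\R^N$ into such cubes, we obtain
\[
\av\chi\le C\eta^{1/N}R\big(\av e+\av{\chi|x|/\tau}\big).
\]
Let $Z=x/\sqrt{|x|^2+\tau}$. Then $\av{\chi\,x\cdot Z}=2\tau\av{\operatorname{div}(\chi Z)}$. We also have $x\cdot Z\ge|x|-\sqrt\tau$, $\operatorname{div}Z\le N/\sqrt\tau$ and $\tau\ge R^2$. It follows that $\av{\chi|x|/\tau}\le C\av e+C\av\chi/R$. For small $\eta$ we conclude that
\begin{equation}\label{iso}
\av{U^2}\le C(1+\eta^{1/N}R)\av e.
\end{equation}
Recall that $\delta\le1/R$. We can thus fix $\eta$ so small that $\delta\av\Phi\le\gamma\av e$ for all large $R$.

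\smallskip
{\bf Step 3}. Conclusion.

Now $\frac12\tau\av e\le I\le\tau\av e$, and \eqref{mono2} gives
\[
(\tau^{-\gamma}I)'\le CV\tau^{1-\gamma-N/2}.
\]
The exponent is less than $-1$, because $N\ge4$ and $\gamma>0$. Integrating over $[1,T]$, we find
\[
R^{-2\gamma}I(T)\le C(u_0)R^{2-2\gamma-N}+CVR^{4-2\gamma-N}.
\]
So $\av e\le CR^{-N}(C(u_0)+VR^2)$ at time $T$. At that time $G\ge R^{-N}/C$ on $\mathcal Q_0$, and \eqref{iso} gives
\[
\int_{\mathcal Q_0}U(T,x)^2dx\le CR\,\big(C(u_0)+VR^2\big)\le\frac\eta2R^N,
\]
if $c$ is small and $R$ is large. Since $\mathcal Q_0$ was arbitrary, the proposition follows.
\end{proof}

The proof of Theorem \ref{thm:volume} is complete.

\begin{remark}\label{rem:fixed}\rm
Suppose that $E(t)=E$ is fixed. Then $\int(e-\delta\Phi)\,dx-\int_E\int_0^U(f-g_\delta)\,ds\,dx$ is nonincreasing. Put $\mathcal E=\int e\,dx$. The Sobolev inequality for $\chi$ gives $\int U^2dx\le C(\mathcal E+\mathcal E^{N/(N-1)})$. Hence
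\[
\mathcal E(t)\le\mathcal E(0)+C|E|+C\delta\big(\mathcal E(t)+\mathcal E(t)^{N/(N-1)}\big).
\]
If $\delta>0$ is small and $\mathcal E(0)+|E|\le c\,\delta^{-(N-1)}$, then $\mathcal E$ stays bounded by continuity, and spreading does not happen. The same is true if $\delta=0$ and $|E|<\infty$.
\end{remark}

\section{Discussion}\label{sec:dis}

\subsection{Analytical results}
We have estimated the least volume of a protection zone that forces spreading, over all shapes and all motions. The table lists the orders of magnitude as $\delta\to0$.
\[
\begin{array}{l|ccc}
 & N=2 & N=3 & N\ge4\\ \hline
\text{fixed zone (lower bound)} & \delta^{-1} & \delta^{-2} & \delta^{-(N-1)}\\
\text{moving zone} & 1 & \text{between $1$ and }|\log\delta|^6 & \delta^{-(N-3)}
\end{array}
\]
The power of $\delta$ for moving zones is thus known for every $N\ge2$, and the exact order for every $N\ne3$. When $N=3$, the area of a shell and its lifetime both scale like the square of its radius, so all scales are equally demanding. We expect that $\mathcal V_3(\delta)\to\infty$, but have no proof. We have not tried to optimize the exponent $6$.

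\subsection{Discussion and conclusions}

\subsubsection{The effect of moving the zone}
In a planar habitat, the size of a fixed reserve that ensures recovery tends to infinity as the reaction approaches balance. A moving reserve of bounded area suffices even at balance. It does not follow the front. It creates thin populated bands that enclose empty regions, and the population fills these regions by itself. The model assumes that protection acts at once and that moving the zone costs nothing, and the constants in our construction are large. The results therefore describe scaling laws and are not a management plan.

\subsubsection{The effect of the free boundary}
Sun and Lei \cite{SL} found that the free boundary increases the length of the zone needed for survival. In our results this effect appears in the requirement that the initial range contain $\overline{B_{R_*}}$. Once that requirement is met, the bounds of Theorem \ref{thm:volume} have the same form for every $\mu\in(0,\infty]$. The reason is that a shell of radius $s$ moves with speed of order $1/s$, and the Stefan condition at this speed slows it only by a term of order $s^{-2}$, up to a logarithm; see \eqref{z} and \eqref{par}.

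\end{document}
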